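\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\DC}{\mathcal D}
\newcommand{\QC}{\mathcal Q}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\varf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Safarov's Berezin inequality]
{A short proof of Safarov's Berezin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\QC$ be a quantization obeying a G\aa rding inequality and $\varf$ be
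a convex function on $\C$. A theorem of Safarov bounds the sum of $\varf$
over the eigenvalues of $\QC(\si)$ by $\re\Tr\QC(\varf(\si))$ plus the
trace of the G\aa rding remainder. We obtain all assertions of this theorem
by summing one inequality over one orthonormal sequence, without
approximation by finite dimensional operators.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $H$ be a closed subspace of $L_2$, and for a real function $\si$ let
$\QC(\si)$ be the compression to $H$ of multiplication by $\si$. Berezin
\cite{B1,B2} showed that
\begin{equation}\label{1}
\Tr\varf(\QC(\si))\ \leq\ \Tr\QC(\varf(\si))
\end{equation}
for convex $\varf$, as long as both traces exist. If $\QC(\si)$ has an
orthonormal basis of eigenvectors, the proof takes one line: sum Jensen's
inequality $\varf((\QC(\si)u,u))\leq(\QC(\varf(\si))u,u)$ over this basis.

Safarov \cite[Theorem 7]{Sa} extended (\ref{1}) to complex symbols and to
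quantizations which preserve positivity only up to an error, as happens for
pseudodifferential operators. In his theorem $\QC(\si)$ may be unbounded
and non-normal, and may have uncountably many eigenvalues of arbitrary
multiplicities. The only proof known to us is the original one. It derives
an estimate for quadratic forms from an abstract Jensen inequality and
applies it on finite dimensional invariant subspaces by means of Schur's
triangularization theorem. Most of the effort goes into the return from
these subspaces to $H$. This takes an argument by contradiction for
countability, an exhaustion for convergence of the positive terms, a case
distinction for the negative terms, and a second exhaustion with a passage
to the limit under the trace.

Our purpose is to remove the finite dimensional stage, and these four steps
with it. The point is that one need not know in advance that the relevant
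eigenvalues can be enumerated. A sum of nonnegative terms, convergent or
not, is always attained on a countable set of indices, while negative terms
may be discarded in an upper bound. So we fix a countable set of
eigenvalues at the outset, orthogonalize their root vectors once, and read
the whole theorem off a single series. We use only the linear independence
of root subspaces, the Gram--Schmidt process, and the expression of the
trace as an absolutely convergent sum of diagonal entries. The argument
also avoids a domain problem in the original proof (Example~\ref{E6}).

The ideas behind our two lemmas are not new. Orthogonalization of Jordan
chains goes back to Schur \cite{Sc}. For discrete eigenvalues of bounded
operators it is given in \cite[Ch.~I, \S4]{GK}, and Lemma~\ref{L1} carries
it out for arbitrary operators. Inequalities are summed over such sequences
in the proof of Liv\v sic's completeness theorem \cite[Ch.~V, \S2]{GK} and,
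following Bouldin \cite{Bo}, by Hansmann \cite{Ha}. Lemma~\ref{L2} is
Safarov's estimate for quadratic forms. We check it directly, with the same
affine minorants as in \cite{Sa}.

\section{Root vectors}\label{S2}

Throughout, $H$ is a separable complex Hilbert space with inner product
linear in the first argument. Countable sets and sequences may be finite or
empty.

Let $A$ be any linear operator in $H$ with domain $\DC(A)$. The {\sl root
subspace} of an eigenvalue $\la$ is $R_\la:=\bigcup_k\ker(A-\la)^k$. Its
nonzero elements are the {\sl root vectors}, or generalized eigenvectors,
and $m(\la):=\dim R_\la\in\N\cup\{\infty\}$ is the {\sl algebraic
multiplicity} of $\la$. Root subspaces of distinct eigenvalues are linearly
independent. For a set $\Gamma$ of eigenvalues, $H_\Gamma$ denotes the
closed span of the $R_\la$ with $\la\in\Gamma$.

\begin{lemma}\label{L1}
If $\Gamma$ is countable then $H_\Gamma$ has an orthonormal basis
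$\{u_j\}\subset\DC(A)$ such that the sequence $(Au_j,u_j)$ consists of the
points $\la\in\Gamma$, each repeated $m(\la)$ times.
\end{lemma}

\begin{proof}
Take a countable dense subset of each $R_\la$, $\la\in\Gamma$, and write
all these vectors in one list. Replace each entry $v\in R_\la$ by the
string $(A-\la)^kv,\ldots,(A-\la)v,v$, where $(A-\la)^kv=0$. Then delete
every entry lying in the span of its predecessors. Let $v_j\in R_{\la_j}$
be the remaining vectors, $E_j:=\operatorname{span}\{v_1,\ldots,v_j\}$ and
$E_0:=\{0\}$. The Gram--Schmidt process gives an orthonormal basis of
$H_\Gamma$ with $u_j\in E_j\ominus E_{j-1}$.

By construction $(A-\la_j)v_j\in E_{j-1}$. Hence all $E_j$ are invariant
under $A$, and $(A-\la_j)E_j\subset E_{j-1}\perp u_j$. Thus
$(Au_j,u_j)=\la_j$.

Since the root subspaces are independent, each listed vector from $R_\la$
is a linear combination of the $v_j$ with $\la_j=\la$. These $v_j$ are
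linearly independent and span a dense subspace of $R_\la$, so there are
$m(\la)$ of them.
\end{proof}

\section{G\aa rding inequality}\label{S3}

We recall the setting of \cite[Section 4]{Sa}. The symbols form a vector
space $L_\C$ of complex functions on a set $\Xi$, which contains $1$ and is
invariant under conjugation. A {\sl quantization} assigns to each
$f\in L_\C$ a densely defined operator $\QC(f)$ in $H$ so that $\QC(1)=I$,
$\QC(af+bg)$ extends $a\QC(f)+b\QC(g)$ for $a,b\in\C$, and
$\DC(\QC(f))=\DC(\QC(\re f))\cap\DC(\QC(\im f))$.

Fix a symbol $\si$, a bounded operator $T$ and real numbers $\nu_1,\nu_2$.
We write $\Omega_\si$ for the numerical range of $\QC(\si)$ and
$\La_\si\subset\Omega_\si$ for the set of its eigenvalues. Let $\varf$ be a
proper closed convex function on $X$ with $\varf(\si)\in L_\C$. Here either
$X=\C$, or else $X=\R$, $\si$ is real and $\QC(\si)$ is symmetric.

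We say that $\si$ and $\varf$ satisfy the {\sl G\aa rding conditions} if
for all $z\in\Omega_\si$ and $\eps>0$ there is an affine function
$l(w)=\re(z^*\bar w)-t^*$, with $z^*\in X$ and $t^*\in\R$, such that
\begin{enumerate}
\item[({\bf b}$_0$)] $l\leq\varf$ on $X$ and $l(z)\geq\varf(z)-\eps$;
\item[({\bf b}$_1$)] $\im(\QC(\im(z^*\bar\si))u,u)\leq\nu_1(Tu,u)$ on
$\DC(\QC(\si))$;
\item[({\bf b}$_2$)] $\re(\QC(\varf(\si)-l(\si))u,u)\geq-\nu_2(Tu,u)$ on
$\DC(\QC(\varf(\si)-l(\si)))$.
\end{enumerate}
It is understood that the right hand sides are real, so that $\nu_1T$ and
$\nu_2T$ are self-adjoint. Condition ({\bf b}$_0$), written in \cite{Sa} as
$(t^*,z^*)\in\partial_\eps\varf(z)$, makes $\varf$ finite on $\Omega_\si$.
For $X=\C$ these are the hypotheses of \cite[Lemma 5]{Sa}. For $X=\R$ we
have $\im(z^*\bar\si)=0$, so ({\bf b}$_1$) is automatic with $\nu_1=0$, and
we get the hypotheses of \cite[Lemma 6]{Sa}. Put
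$$
A:=\QC(\si),\qquad B:=\QC(\varf(\si))+(\nu_1+\nu_2)\,T.
$$

\begin{lemma}\label{L2}
Under the G\aa rding conditions, every unit vector $u$ in
$\DC(A)\cap\DC(B)$ satisfies
\begin{equation}\label{2}
\varf((Au,u))\ \leq\ \re(Bu,u).
\end{equation}
\end{lemma}

\begin{proof}
The functional $q(f):=(\QC(f)u,u)$ is defined and linear on the span of
$1$, $\re\si$, $\im\si$ and $\varf(\si)$, and $q(1)=1$. Take $l$
corresponding to $z=q(\si)$ and $\eps>0$. Applying $\re q$ to the identity
$\overline{z^*}\si-t^*=l(\si)-i\im(z^*\bar\si)$, we get
$$
\varf(z)-\eps\ \leq\ l(z)\ =\ \re q(l(\si))+\im q(\im(z^*\bar\si))
\ \leq\ \re(Bu,u),
$$
where the last step is ({\bf b}$_2$) plus ({\bf b}$_1$). As $\eps$ is
arbitrary, (\ref{2}) follows.
\end{proof}

\section{Berezin inequality}\label{S4}

A sum of nonnegative terms over an arbitrary set means the supremum of its
finite subsums, with $\infty\cdot0=0$. A real sum with finite positive part
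is the difference of its positive and negative parts, and may be $-\infty$.

\begin{theorem}[Safarov]\label{T3}
Let $\si$ and $\varf$ satisfy the G\aa rding conditions, and let
$\QC(\varf(\si))$ and $T$ lie in the trace class $\Sf_1$. Suppose that
\begin{enumerate}
\item[({\bf c}$_1$)] $\varf\geq0$, or
\item[({\bf c}$_2$)] the root vectors of $\QC(\si)$ span a dense subspace
of $H$.
\end{enumerate}
Then $\La^+:=\{\la\in\La_\si:\varf(\la)>0\}$ is countable, $m(\la)<\infty$
for all $\la\in\La^+$, the sum $\sum_{\la\in\La^+}m(\la)\varf(\la)$ is
finite, and
\begin{equation}\label{3}
\sum_{\la\in\La_\si}m(\la)\,\varf(\la)\ \leq\
\re\Tr\QC(\varf(\si))+(\nu_1+\nu_2)\Tr T.
\end{equation}
\end{theorem}

\begin{proof}
Put $\varf_+:=\max\{\varf,0\}$ and
$S:=\sum_{\la\in\La_\si}m(\la)\varf_+(\la)\in[0,\infty]$. Take a sequence
of finite subsums tending to $S$, and a countable dense subset of the set
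of all root vectors of $A$. The eigenvalues involved in either form a
countable set $\Gamma$ such that $S=\sum_{\la\in\Gamma}m(\la)\varf_+(\la)$
and $H_\Gamma$ contains all root vectors. Let $\{u_j\}$ be the basis from
Lemma~\ref{L1} and $\la_j:=(Au_j,u_j)$. By (\ref{2}) and since $B\in\Sf_1$,
$$
S\ =\ \sum_j\varf_+(\la_j)\ \leq\ \sum_j|(Bu_j,u_j)|\ <\ \infty.
$$
This gives the three assertions about $\La^+$. It also shows that
$\varf\leq0$ on $\La_\si\setminus\Gamma$, whence
\begin{equation}\label{4}
\sum_{\la\in\La_\si}m(\la)\,\varf(\la)\ \leq\ \sum_j\varf(\la_j)\ \leq\
\sum_j\re(Bu_j,u_j).
\end{equation}
The last sum is at most $\re\Tr B$, which is the right hand side of
(\ref{3}). Indeed, under ({\bf c}$_2$) the $u_j$ form a basis of $H$. Under
({\bf c}$_1$), (\ref{2}) gives $\re(Bu,u)\geq0$ on $\DC(A)$, hence on $H$
by continuity, so completing $\{u_j\}$ to an orthonormal basis of $H$ can
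only increase the sum.
\end{proof}

\begin{remark}\label{R4}
Conditions ({\bf c}$_1$) and ({\bf c}$_2$) enter only after (\ref{4}).
Without them the assertions about $\La^+$ remain true, and the left hand
side of (\ref{3}) is at most $\re\Tr\Pi B$, where $\Pi$ is the orthogonal
projection onto the closed span of all root vectors.
\end{remark}

\section{Examples}\label{S5}

Nothing in this section is needed for the proof. The first example shows
that in general no orthonormal sequence accounts for all eigenvalues, so
that a subset $\Gamma$ has to be chosen.

\begin{example}\label{E5}
Let $\Xi$ be the unit circle, $H$ be the Hardy space, and $\QC(f)$ be the
Toeplitz operator with continuous symbol $f$. Real symbols give
self-adjoint operators and nonnegative symbols give nonnegative ones, so
the G\aa rding conditions hold with $T=0$ for every convex
$\varf:\C\to\R$. Take $\si(\theta)=\bar\theta$ and $\varf(z)=|z|^2-1$. Then
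$\QC(\varf(\si))=0$ and $\QC(\si)$ is the backward shift, which satisfies
({\bf c}$_2$). Its eigenvalues fill the open unit disc.
\end{example}

The other two examples concern domains. In both of them $\Xi=X=\R$, $L_\C$
consists of the polynomials of degree at most two, $\si(\theta)=\theta$,
$\varf(z)=z^2$ and $T=0$. Given a self-adjoint operator $B$ of finite rank
and a restriction $A$ of $B$, we put
$\QC(a+b\theta+c\theta^2):=aI+bA+cB$, with domain $\DC(A)$ if $b\ne0$ and
$H$ if $b=0$. For $l$ we take the tangent to $\varf$ at $z$. Then
({\bf b}$_2$) says that $\QC((\theta-z)^2)\geq0$.

\begin{example}\label{E6}
In \cite{Sa} the case ({\bf c}$_1$) is treated by applying (\ref{2}) to a
basis of the orthogonal complement of the root vectors. This complement
need not contain any nonzero vector from $\DC(A)$. Let $e\in H=\ell_2$ be a
unit vector with infinite support, $Bu:=(u,e)e$, and let $\DC(A)$ consist
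of the finitely supported sequences. Then
$(\QC((\theta-z)^2)u,u)=\|(B-z)u\|^2$, so Theorem~\ref{T3} applies. The
only root subspace is $\DC(A)\cap e^\perp$, and its orthogonal complement
is spanned by $e\notin\DC(A)$.
\end{example}

\begin{example}\label{E7}
Density of the domains is left implicit in \cite{Sa}. We need it only for
$\DC(A)$, and under ({\bf c}$_2$) it is automatic. Under ({\bf c}$_1$) the
theorem is false without it. Let $H=\C^2$, $B=\operatorname{diag}(1,-1)$,
and let $\DC(A)$ be the first coordinate axis. Then
$\Omega_\si=\La_\si=\{1\}$ and $\QC((\theta-1)^2)$ vanishes on its domain,
but (\ref{3}) would read $1\leq0$.
\end{example}

\end{document}
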